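# Three changes of report suffice: a short proof of the rationality characterization of top trading cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekici and Yenmez (2026a) characterize top trading cycles (TTC) by strategy-proofness and three weak rationality axioms for individuals and pairs. This note proves their theorem by a single induction. If a rule fails to execute a TTC cycle, at most three agents need to change their reports to produce a contradiction, however long the cycle is and at whatever step it forms. Cycles of size one, size two, and size three or more each call on one of the rationality axioms. Since only the first two entries of a report are ever prescribed, the characterization also holds on every domain in which any two objects can be ranked first and second.

## 1. Introduction

Top trading cycles (TTC) is the standard rule for reallocating indivisible objects among their owners. It first appeared in Shapley and Scarf (1974), who credit David Gale. Roth (1982) proved that it is strategy-proof (SP). Ma (1994) showed that no other rule combines SP with individual rationality (IR) and Pareto efficiency, and Ekici (2024) weakened the last requirement to pair efficiency.

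Ekici and Yenmez (2026a) obtain TTC with no efficiency axiom. They combine SP with top rationality (TR), top-top rationality (TTR), and top2-top rationality (T2TR), which refer only to the first two choices of one or two agents. Their proof of uniqueness has three parts. One lemma compares two rules and modifies up to $n$ reports to reach an unexecuted cycle of a special form, called elevated. A second lemma converts any unexecuted cycle of top choices into an elevated one by modifying every report on it. The main argument then goes around a shortest such cycle, modifying every report again, before a last modification gives a contradiction.

This note gives a proof that needs neither lemma nor the trip around the cycle. It rests on two observations. First, an agent on a cycle who is denied the object she points to can pass that denial to the next agent. Two such passes and one further report already produce the final contradiction of Ekici and Yenmez. Second, this short argument applies equally to cycles that form late in the algorithm. One induction therefore handles both the size of a cycle and the step at which it forms. The only outside result used is that TTC is SP, and the proof of uniqueness does not use it.

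Sections 2, 3, and 4 set out the model, the rule, and the axioms. Section 5 states the theorem and two corollaries, and Section 6 proves the theorem. Section 7 identifies the ingredients taken from earlier work.

## 2. Model

There are agents $N=\{1,\dots,n\}$ and objects $O=\{o_1,\dots,o_n\}$, where $o_i$ is the **endowment** of agent $i$. A preference, or report, $P_i$ is a strict ranking of $O$, with weak counterpart $R_i$. The notation $a\succ b\succ\cdots$ stands for any ranking with $a$ first and $b$ second. A **profile** $P$ specifies one ranking per agent.

An **allocation** is a bijection from $N$ to $O$. A **rule** $\phi$ selects an allocation $\phi(P)$ at each profile $P$, and $\phi_i(P)$ is the object it gives to agent $i$. The rule is **strategy-proof (SP)** if $\phi_i(P)\,R_i\,\phi_i(P')$ whenever $P$ and $P'$ differ only in the report of agent $i$.

## 3. Top trading cycles

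A **cycle** is a list $(i_1,\dots,i_s)$ of $s\geq1$ distinct agents, read cyclically. Each member **points to** the endowment of the member after her. An allocation **executes** the cycle if it gives every member the object she points to.

**TTC** works in steps. In each step, the agents still present point to their best objects among those still present. At least one cycle forms, and distinct cycles are disjoint. These cycles are executed, and their members leave together with their endowments. The procedure stops when everyone has left.

TTC satisfies SP (Roth, 1982).

## 4. Rationality axioms

The three axioms below are those of Ekici and Yenmez (2026a).

**Definition 1 (TR, TTR, T2TR).** A rule is:

(a) **top rational (TR)** if, at every profile, an agent who ranks her own endowment first receives it;

(b) **top-top rational (TTR)** if, at every profile, distinct agents $i$ and $j$ swap endowments when $i$ ranks $o_j$ first and $j$ ranks $o_i$ first;

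(c) **top2-top rational (T2TR)** if, at every profile, distinct agents $i$ and $j$ swap endowments when $i$ ranks $o_j$ second, $j$ ranks $o_i$ first, and $i$ does not receive her first choice.

The next definition is needed only for Corollary 1. Part (c) comes from Ekici and Yenmez (2026c).

**Definition 2 (IR, PR, first-choice PR).** A rule $\phi$ is:

(a) **individually rational (IR)** if $\phi_i(P)\,R_i\,o_i$ for all $P$ and $i$;

(b) **pair rational (PR)** if there is no profile $P$ with distinct agents $i,j$ such that $o_j\,P_i\,\phi_i(P)$ and $o_i\,R_j\,\phi_j(P)$;

(c) **first-choice PR** if the situation in (b) never arises with $o_j$ as the first choice of $i$.

## 5. Main result

**Theorem 1 (Ekici and Yenmez, 2026a).** *A rule satisfies SP, TR, TTR, and T2TR if and only if it is TTC.*

The proof is in Section 6. Two known characterizations follow quickly from the theorem.

**Corollary 1 (Ekici and Yenmez, 2026a, 2026c).** *A rule satisfies SP, IR, and PR if and only if it is TTC. The same is true with first-choice PR in place of PR.*

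*Proof.* TTC is IR because an agent's endowment stays as long as she does. If $i$ prefers $o_j$ to her TTC assignment, then $j$ left at an earlier step than $i$, and so chose another object while $o_i$ was available. Hence TTC is PR, and therefore first-choice PR.

Conversely, let $\phi$ satisfy SP, IR, and first-choice PR. TR and TTR are immediate. Under the premise of T2TR, agent $i$ could secure $o_j$ by ranking it first, by TTR. So SP gives her $o_j$, and first-choice PR then gives $o_i$ to $j$. Thus T2TR holds, and Theorem 1 applies. ∎

The second corollary is a by-product of the new proof.

**Corollary 2.** *Let $n\geq2$, and restrict each agent $i$ to a set $\mathcal D_i$ of rankings that contains a ranking $a\succ b\succ\cdots$ for all distinct $a,b\in O$. A rule on $\mathcal D_1\times\dots\times\mathcal D_n$ satisfies SP, TR, TTR, and T2TR if and only if it is TTC.*

*Proof.* TTC keeps the four properties on a subdomain. Every report introduced in Section 6 is constrained only in its first entry or its first two entries, so it can be chosen from $\mathcal D_i$. ∎

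## 6. Proof of Theorem 1

The proof uses one concept, that of a trading sequence, and two short lemmas.

A list $L=(C_1,\dots,C_k)$ of disjoint cycles is a **trading sequence** at $P$ if, for every $m$, each member of $C_m$ points to her best object among those not owned by members of $C_1,\dots,C_{m-1}$. An allocation executes $L$ if it executes every cycle of $L$. The cycles of TTC at $P$, listed step by step and in any order within a step, form a trading sequence that contains every agent.

For the two lemmas, fix an SP rule $\phi$ and a nonempty list $L=(C_1,\dots,C_k)$ of disjoint cycles. Assume the following induction hypothesis:

> **(H)** At every profile, $\phi$ executes every trading sequence that has fewer agents than $L$.

Relabel so that the last cycle is $C_k=(1,\dots,s)$. From here on, the names of its members and of their endowments are read modulo $s$. Call a profile **admissible** if $L$ is a trading sequence at it. Call a member $i$ of $C_k$ **disappointed** at $P$ if $\phi_i(P)\neq o_{i+1}$.

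**Lemma 1 (Shortcut Lemma).** *If $P$ is admissible and $i,j$ are members of $C_k$ with $j\neq i+1$, then $\phi_i(P)\,R_i\,o_j$.*

*Proof.* Let $i$ switch to a report with $o_j$ first. At the new profile, replacing $C_k$ in $L$ by the cycle $(j,j+1,\dots,i)$ gives a trading sequence. It omits agent $i+1$, so by (H) it is executed and $i$ receives $o_j$. Now apply SP. ∎

**Lemma 2 (Relay Lemma).** *Let $i$ be disappointed at an admissible profile $P$. Obtain $P'$ by switching her to any report with $o_{i+1}$ first.*

*(a) $P'$ is admissible, and $i$ is disappointed at $P'$.*

*(b) If $s\geq2$ and the new report has $o_{i+2}$ second, then $i+1$ is also disappointed at $P'$.*

*Proof.* (a) Agent $i$ now points to her first choice and no other report has changed, so $P'$ is admissible. By (H), $\phi(P)$ executes $C_1,\dots,C_{k-1}$, so $\phi_i(P)$ is not an object of those cycles. Under $P_i$, the best of the other objects is $o_{i+1}$, and hence $o_{i+1}\,P_i\,\phi_i(P)$. By SP, $\phi_i(P')\neq o_{i+1}$.

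(b) By Lemma 1 at $P'$ with $j=i+2$, agent $i$ receives one of her first two choices. By (a), it is $o_{i+2}$. So agent $i+1$ does not receive $o_{i+2}$. ∎

**Proof of Theorem 1.** *TTC satisfies the axioms.* It is SP, and its first step executes the cycles that TR and TTR require. For T2TR, let $i$ rank $o_j$ second and $j$ rank $o_i$ first. While $i$ is present, $j$ points to $o_i$, so $j$ cannot leave before $i$. Thus $i$ leaves either with her first choice or with $o_j$, and in the latter case her cycle is $(i,j)$.

*No other rule does.* Let $\phi$ satisfy the four axioms. It suffices to show that $\phi(P)$ executes every trading sequence $L$ at every profile $P$, since the cycles of TTC form one. We use induction on the number of agents in $L$. The empty list is trivial, so let $L$ be nonempty and assume (H).

By (H), $\phi(P)$ executes all cycles of $L$ before the last. Suppose it does not execute the last cycle $(1,\dots,s)$. After rotating the labels, agent 1 is disappointed at $P$.

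- **Case $s=1$.** Let agent 1 rank $o_1$ first. By Lemma 2(a), she does not receive it. This contradicts TR.

For $s\geq2$, make the following two changes in order:

$$
\text{agent 1 reports } o_2\succ o_3\succ\cdots,\qquad\text{then agent 2 reports } o_3\succ o_4\succ\cdots.
$$

By Lemma 2, the profile stays admissible, agent 2 is disappointed after the first change, and agent 3 is disappointed after the second.

- **Case $s=2$.** Here agent 3 is agent 1, and $o_3=o_1$. So agents 1 and 2 rank each other's endowments first, while agent 1 does not receive $o_2$. This contradicts TTR.

- **Case $s\geq3$.** Make one more change:
$$
\text{agent 3 reports } o_4\succ o_2\succ\cdots.
$$
By Lemma 2(a), the resulting profile is admissible and agent 3 does not receive her first choice. She ranks $o_2$ second and agent 2 ranks $o_3$ first, so by T2TR agents 2 and 3 swap endowments. Agent 1 is left with neither $o_2$ nor $o_3$, her first two choices. She therefore prefers $o_3$ to her assignment, contradicting Lemma 1 with $i=1$ and $j=3$.

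Hence $\phi(P)$ executes $L$, and the induction is complete. ∎

## 7. Summary and related literature

Theorem 1 follows from one induction on trading sequences. Strategy-proofness lets a disappointed agent pass her disappointment along her cycle, and one of the three rationality axioms yields a contradiction after at most three changes of report.

The closest work is Ekici and Yenmez (2026a), to whom the theorem is due. They also show that the four axioms are independent. Three ingredients above come from their proof. The Shortcut Lemma is their "trigger argument," extended from cycles of top choices to the last cycle of a trading sequence. They too use the report $o_{i+1}\succ o_{i+2}\succ\cdots$ to take an object away from agent $i+1$. The closing contradiction among three consecutive agents is also theirs. What this note adds is that the relay can start at any disappointed agent with no preparation, can stop after two passes, and works at every step of TTC. This removes both of their elevator lemmas, the derivation of IR, and the determination of the assignments of the whole cycle.

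Ekici and Yenmez (2026c) study a richer model with restricted exchanges and vacancies, and obtain the first-choice part of Corollary 1 as a special case. Their uniqueness argument has two stages. Their Lemma B.3 shows that every cycle of top choices is executed, and their Lemmas B.1 and B.2 show that at most one rule satisfying their axioms does this. For the present model, they credit the second stage to a 2025 characterization of TTC by SP and *local unanimity*, which I recall as being due to Hu and Zhang. The proof above has no second stage. I have seen only parts of their appendix, so I do not claim that the relay has no counterpart in the proof of their Lemma B.3.

Short proofs of the efficiency-based characterizations are given by Anno (2015), Sethuraman (2016), and Ekici and Sethuraman (2024). Sethuraman's comparison of two rules is the source of the second elevator lemma and is not used here. Following the cycles of TTC in the order in which they form is an older technique, which I recall from the proof of Ma's theorem in Svensson (1999). Counting the agents in a trading sequence merges that induction with the induction on cycle size.

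Finally, Corollary 2 is in the spirit of Goel and Tamura (2025), who use a condition on the top two ranks to identify domains on which the efficiency-based characterizations hold. Some richness is needed: Ekici and Yenmez (2026b) show that SP, IR, and PR do not single out TTC when preferences are single-peaked.
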